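\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sm}{\mathsf{m}}

\begin{document}

\title[The number of layers in regularity estimates]{On the sharp dependence on the number of layers in regularity estimates for Stokes and elliptic systems}
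\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how interior estimates for Stokes and elliptic systems in layered media depend on the number $M$ of interfaces, which may be curved and may touch. If the interfaces are uniformly $C^s$, the gradient, the pressure, and their piecewise derivatives satisfy estimates independent of $M$ on balls of radius $M^{-1/(s-1)}$. For analytic interfaces the radius is $1/\log M$. Both radii are optimal. For a scalar viscosity or conductivity, in any dimension, the best constant in the piecewise $C^m$ estimate of the strain is $M^{(m+\kappa)/(s-1)+o(1)}$ and $(\log M)^{m+\kappa+o(1)}$, respectively, where $\kappa>0$ is the optimal Morrey exponent for measurable coefficients. The dependence on $M$ disappears for interfaces of constant mean curvature. It does not disappear for general analytic interfaces: infinitely many of them can make the stress unbounded.
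\end{abstract}

\maketitle

\section{Introduction and main results}

The stress in an incompressible composite, or in a mixture of viscous fluids, is governed by a Stokes system
\begin{equation}\label{stokes}
\begin{cases}
D_\alpha(A^{\alpha\beta}D_\beta u)+Dp=D_\alpha f^\alpha\\
\Div u=g
\end{cases}\quad\text{in }B_1\subset\bR^d,\quad d\ge2,
\end{equation}
whose coefficients and data are regular in each of several layers and jump from one layer to the next. Repeated indices are summed. Our estimates also hold for elliptic systems $D_\alpha(A^{\alpha\beta}D_\beta u)=D_\alpha f^\alpha$ with any number of unknowns: one deletes $p$, $g$, and the divergence equation from the statements and the proofs.

There are two classical theories for such media. The first concerns flat layers. Chipot, Kinderlehrer, and Vergara-Caffarelli \cite{ckv} proved that the gradient is bounded when the coefficients depend on one variable only, so the number of layers plays no role. Dong \cite{d12} allowed coefficients that are Dini continuous in the other variables, and Stokes systems with this structure were treated in \cite{dk,cd}. By a change of variables, these results cover interfaces that are leaves of one sufficiently regular foliation.

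The second theory allows curved interfaces that come arbitrarily close to each other. After the work of Bonnetier and Vogelius \cite{bv} on touching disks, gradient estimates independent of the distances between interfaces were proved by Li and Vogelius \cite{lv} for equations and by Li and Nirenberg \cite{ln} for systems. They were refined by Dong and Xu \cite{dx19} and extended to Stokes systems by Choi, Dong, and Xu \cite{cdx}. Higher derivatives were estimated by Dong and Xu \cite{dx22} and, for \eqref{stokes}, by Dong, Li, and Xu \cite{dlx}. See \cite{dy} for a recent survey. In each of these theorems the constant depends on the number of subdomains in an unspecified way.

Laminated composites and stirred fluids contain very many layers. It is therefore natural to ask whether this dependence is real and, if so, how strong it is. We are not aware of an earlier answer. The proofs in \cite{dx22,dlx} replace each interface in $B_r$ by a plane, at a relative cost $r^{1/2}$ in volume. Summed over $M$ interfaces, this is small only for $r\ll M^{-2}$, however smooth the interfaces are. We find the correct length scale and the resulting growth of the constants.

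We write $x=(x',x^d)$ and denote balls in $\bR^{d-1}$ by $B'_r$. The H\"older norm of order $\sigma>0$ is $|\cdot|_{\sigma;\Omega}$; for an integer $\sigma$ it means the $C^{\sigma-1,1}$ norm. We put $\|v\|_{(\Omega)}=(\fint_\Omega|v|^2)^{1/2}$. The interfaces are graphs $x^d=h_j(x')$ with
\[
h_1\le h_2\le\dots\le h_M\quad\text{on }B_2'.
\]
They divide $B_1$ into open layers $\cD_1,\dots,\cD_{M+1}$, and $w_j=h_{j+1}-h_j$ are the widths of the inner layers. In $\|D^lv\|_{\infty;\Omega}$, derivatives are taken inside each layer and the supremum is over all layers.

\begin{assumption}\label{interfaces}
One of the following holds for all $j$.
\begin{itemize}
\item[(a)] $|Dh_j|_{s-1;B_2'}\le K$ for a real number $s>1$. We then set $r_M=M^{-1/(s-1)}$.
\item[(b)] $Dh_j$ extends holomorphically to $\{z:\operatorname{Re}z\in B_2',\ |\operatorname{Im}z|<1\}$ and is bounded there by $K$. We then set $s=\infty$ and $r_M=1/\log(M+2)$.
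\end{itemize}
\end{assumption}

\begin{assumption}\label{coeff}
Let $m\ge0$ be an integer and $\delta\in(0,1)$. In $\cD_j$ we have $(A,f,g)=(A_j,f_j,g_j)$, where these functions are defined on $\bR^d$ and
\[
A_j^{\alpha\beta}\zeta_\beta\cdot\zeta_\alpha\ge\nu|\zeta|^2,\qquad |A_j|_{m+\delta}\le K,\qquad |f_j|_{m+\delta}+|g_j|_{m+\delta}\le F .
\]
\end{assumption}

Our first theorem says that the number of layers is irrelevant below the scale $r_M$.

\begin{theorem}\label{thmscale}
Suppose that Assumptions \ref{interfaces} and \ref{coeff} hold with $m<s-1$. Let $(u,p)\in H^1(B_1)^d\times L^2(B_1)$ be a weak solution of \eqref{stokes}. If $x_0\in B_{1/2}$ and $0<r\le\min\{r_M,1/2\}$, then
\begin{multline}\label{estscale}
\sum_{l=0}^mr^l\Big(\|D^{l+1}u\|_{\infty;B_{r/2}(x_0)}+\|D^lp\|_{\infty;B_{r/2}(x_0)}\Big)\\
\le N\big(\|Du\|_{(B_r(x_0))}+\|p\|_{(B_r(x_0))}+F\big),
\end{multline}
where $N$ depends only on $d,\nu,m,\delta,s$, and $K$.
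\end{theorem}

Above the scale $r_M$, a layered medium can be as bad as an arbitrary measurable one. To state this, fix $0<\lambda<\Lambda$ and consider either of the two basic models, with a scalar coefficient $\lambda\le a(x)\le\Lambda$:
\begin{align*}
&\text{(C)}\quad \Div(a\,\cE u)=0,&&\cE u=Du,\quad u\text{ scalar};\\
&\text{(S)}\quad \Div(a\,\cE u)+Dp=0,\quad\Div u=0,&&\cE u=\tfrac12\big(Du+(Du)^\top\big).
\end{align*}
Model (S) is a case of \eqref{stokes}. Indeed, subtracting $\frac\lambda4(Du)^\top$ from $a\cE u$ does not change the equation and makes the coefficients strongly elliptic. We call $\cE u$ the strain in both models. Let
\[
\Theta(r)=\sup\frac{\|\cE u\|_{(B_r)}}{\|\cE u\|_{(B_1)}},\qquad \kappa=\lim_{r\to0}\frac{\log\Theta(r)}{\log(1/r)},
\]
where the supremum is over all \emph{measurable} $a$ and all solutions in $B_1$ with $\cE u\not\equiv0$. Since $\Theta$ is submultiplicative, the limit exists and $\Theta(r)\ge r^{-\kappa}$. Thus $\kappa$ is the optimal Morrey exponent of the model. We will see that $0<\kappa<d/2$. Next, let $\Gamma_m(M)$ be the best constant in
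\[
\sum_{l=0}^m\|D^l\cE u\|_{\infty;B_{1/2}}\le\Gamma_m(M)\,\|\cE u\|_{(B_1)},
\]
taken over all media with at most $M$ interfaces satisfying Assumption \ref{interfaces} and with $a$ constant in each layer. Our main result is the following.

\begin{theorem}\label{thmsharp}
Consider \textup{(C)} or \textup{(S)} in any dimension $d\ge2$. Let $K>0$ and $0\le m<s-1$.
\begin{itemize}
\item[(i)] As $M\to\infty$,
\[
\Gamma_m(M)=\begin{cases}M^{\frac{m+\kappa}{s-1}+o(1)}&\text{for $C^s$ interfaces},\\[2pt]
(\log M)^{m+\kappa+o(1)}&\text{for analytic interfaces}.\end{cases}
\]
\item[(ii)] If $\rho_M\le1/2$ and $\rho_M/r_M\to\infty$, then \eqref{estscale} with $m=0$ and $r=\rho_M$ does not hold with a constant independent of $M$.
\item[(iii)] There is a medium made of finitely many materials, with countably many disjoint interfaces satisfying Assumption \ref{interfaces}, for which some solution has unbounded strain near the origin. In case \textup{(a)}, its layers can be enumerated so that the $j$-th one has width at most $Cj^{-s/(s-1)}$.
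\end{itemize}
\end{theorem}

The lower bounds in (i) and (ii) also use only disjoint interfaces. For (C) in the plane, the theorem of Piccinini and Spagnolo \cite{ps} gives
\[
\kappa=1-\frac4\pi\arctan\sqrt{\lambda/\Lambda},
\]
so the rates are explicit in that case.

Theorem \ref{thmscale} is deduced from an estimate in which $M$ does not appear at all. The geometry enters only through a sum over the widths.

\begin{theorem}\label{thmsum}
Suppose that Assumption \ref{coeff} holds and
\begin{equation}\label{sumcond}
\max_j|Dh_j|_{m+\delta;B_2'}+\sum_j|Dw_j|_{m+\delta;B_2'}\le K .
\end{equation}
Then every weak solution $(u,p)\in H^1(B_1)^d\times L^2(B_1)$ of \eqref{stokes} satisfies
\begin{equation}\label{estsum}
\sum_{l=0}^m\Big(\|D^{l+1}u\|_{\infty;B_{1/2}}+\|D^lp\|_{\infty;B_{1/2}}\Big)\le N\big(\|Du\|_{L^2(B_1)}+\|p\|_{L^2(B_1)}+F\big),
\end{equation}
where $N$ depends only on $d,\nu,m,\delta$, and $K$.
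\end{theorem}

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thmscale}, estimate \eqref{estsum} holds with a constant independent of $M$ in each of the following cases.
\begin{itemize}
\item[(i)] Each interface has constant mean curvature, whose value may depend on the interface. This includes arbitrary non-crossing families of planes, cylinders, and spheres.
\item[(ii)] The $h_j$ are polynomials of bounded degree.
\item[(iii)] $s<\infty$ and $\sum_j(\sup w_j)^q\le K$ for a fixed $0<q<1-(m+1)/s$.
\end{itemize}
\end{corollary}

\begin{remark}
Truncating the example in Theorem \ref{thmsharp}(iii) shows that, for $m=0$, part (iii) of the corollary fails for every $q>1-1/s$. Theorem \ref{thmsharp}(i) also gives lower bounds for the constants in \cite{lv,ln,cdx,dx22,dlx}. We do not remove the $o(1)$ in the exponents, we do not compute $\kappa$ for (S), and we do not optimize H\"older exponents.
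\end{remark}

Several ingredients of the proofs are known. The use of tangential derivatives and normal flux as unknowns goes back to \cite{ckv} and to the lamination formula of Murat and Tartar \cite{tartar}. Our leaves are the integral surfaces of the vector fields of \cite{dx22}, and the inequality for nonnegative functions used in Lemma \ref{lemgeom} appears in \cite{lv}. The new point in the upper bounds is that the medium is compared with a flat laminate only in a weak sense, through a corrector, in the spirit of Avellaneda and Lin \cite{al}. The two media need not be close in $L^1$, and no error is paid for each interface. For the lower bounds we show that $\kappa$ is almost attained by self-similar media. This is an analogue of the theorem of Berger and Wang \cite{bw} on the joint spectral radius, but it needs a different proof.

The paper is organized as follows. Section \ref{secprelim} introduces the leaves and the unknowns. Section \ref{secdecay} contains the decay estimates and proves Theorem \ref{thmsum} for $m=0$, and Section \ref{sechigher} treats $m\ge1$. Theorem \ref{thmscale} and Corollary \ref{cor} are proved in Section \ref{secscale}. We construct the self-similar media in Section \ref{secself} and prove Theorem \ref{thmsharp} in Section \ref{secsharp}.

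\section{Preliminaries}\label{secprelim}

In Sections \ref{secprelim}--\ref{sechigher} we work under the hypotheses of Theorem \ref{thmsum}, and we set
\[
\delta'=\frac{\delta}{2(1+\delta)},\qquad L=2+3K .
\]
We may assume that all $w_j$ have positive lower bounds. Indeed, replace $h_j$ by $h_j+j\varepsilon$. The new coefficients and data converge almost everywhere as $\varepsilon\to0$. Correcting $(u,p)$ by the solution of a Stokes system in $\bR^d$, we obtain solutions of the new systems that converge to $(u,p)$ in $H^1\times L^2$. Estimate \eqref{estsum} passes to the limit.

\subsection{Leaves and good unknowns}
Define
\[
H(x',y)=\begin{cases}h_1(x')+y-1,&y\le1,\\ h_j(x')+(y-j)w_j(x'),&j\le y\le j+1,\quad 1\le j<M,\\ h_M(x')+y-M,&y\ge M.\end{cases}
\]
The graphs $x^d=H(x',y)$ are called leaves, and $y$ is the label of the leaf. In the variables $(x',y)$, the symbol $D'$ denotes differentiation in $x'$ with $y$ fixed. We have $H_y>0$, and \eqref{sumcond} gives
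\begin{equation}\label{Hcond}
\sup_y|D'H(\cdot,y)|_{m+\delta}\le K,\qquad\int_{\bR}|D'H_y(\cdot,y)|_{m+\delta}\,dy\le K .
\end{equation}
No positive lower bound for $H_y$ will enter the constants. For $x_0\in B_1$ and $r\le1$ let
\begin{align*}
I_r&=\{y:|H(x_0',y)-x_0^d|<(1+2K)r\},\\
\Omega_r(x_0)&=\{(x',H(x',y)):x'\in B_r'(x_0'),\ y\in I_r\}.
\end{align*}
Then $B_r(x_0)\subset\Omega_r(x_0)\subset B_{Lr}(x_0)$. For a function $v$ on $\Omega_r(x_0)$ we put
\[
[v]_r=\sup_{y\in I_r}[v(\cdot,y)]_{C^{\delta'}(B_r'(x_0'))},\qquad |v|_r=\sup_{\Omega_r(x_0)}|v|+r^{\delta'}[v]_r .
\]

A \emph{pair} is a couple $(u,\Sigma)$ with $u\in H^1$, $\Sigma=(\Sigma^1,\dots,\Sigma^d)\in L^2$, and $D_\alpha\Sigma^\alpha=0$. A solution of \eqref{stokes} gives a pair with
\begin{equation}\label{constit}
\Sigma^\alpha=A^{\alpha\beta}D_\beta u+pe_\alpha-f^\alpha,\qquad\Div u=g .
\end{equation}
Let the index $k$ run from $1$ to $d-1$. Given a slope $P\in\bR^{d-1}$ with $|P|\le K$, we split $(Du,\Sigma)$ into the good unknowns $\xi=(T,U)$ and the remaining ones $\eta$:
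\[
T_k=D_ku+P_kD_du,\qquad U=\Sigma^d-P_k\Sigma^k,\qquad\eta=(D_du,\Sigma^1,\dots,\Sigma^{d-1}).
\]
With $n=(-P,1)$, relations \eqref{constit} give
\[
(n_\alpha n_\beta A^{\alpha\beta})D_du+pn=U+n_\alpha f^\alpha-n_\alpha A^{\alpha k}T_k,\qquad n\cdot D_du=g-T_k\cdot e_k .
\]
By ellipticity, this linear system determines $D_du$ and $p$. Hence \eqref{constit} holds for some $p$ if and only if
\begin{equation}\label{hat}
\eta=\hat A\xi+\hat f .
\end{equation}
Here $\hat A=\hat A(A,P)$ is a smooth function of $(A,P)$, and $\hat f$ is linear in $(f,g)$ with coefficients smooth in $(A,P)$.

For an arbitrary pair we call $e=\eta-\hat A\xi$ its \emph{residual}. Let $(G_e,\Sigma_e)$ be the value of $(Du,\Sigma)$ that corresponds to $(\xi,\eta)=(0,e)$. A pair has residual $e$ exactly when it satisfies \eqref{constit} with $f=AG_e-\Sigma_e$ and $g=\operatorname{tr}G_e$. These data are bounded by $N|e|$.

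Now take $P=D'H$ and use the variables $(x',y)$. By the chain rule and the Piola identity, $T=D'u$, and the equation $D_\alpha\Sigma^\alpha=0$ becomes $\partial_yU+D_k(H_y\Sigma^k)=0$. For $Y=(Y^0,\dots,Y^{d-1})$, set
\[
\cL Y=(D'Y^0,\,-D_kY^k).
\]
Then every pair satisfies
\begin{equation}\label{evol}
\partial_y\xi=\cL(H_y\eta).
\end{equation}
Conversely, every $Y\in H^1$ \emph{generates} a pair, with
\begin{equation}\label{generate}
u=Y^0,\qquad\xi=\cL Y,\qquad H_y\eta=\partial_yY .
\end{equation}
The same statements hold, with $H_y$ replaced by $1$, in the variables $(x',t)$, where $t=x^d-\varphi(x')$, $\varphi$ is Lipschitz, and $P=D\varphi$.

\subsection{Auxiliary results}

\begin{lemma}\label{lemgeom}
Let $x_0\in B_1$ have label $y_0$, and let $P=D'H(x_0',y_0)$. For $0<r\le1$,
\[
\int_{I_r}\sup_{B_r'(x_0')}|D'H_y(\cdot,y)|\,dy+\sup_{B_r'(x_0')\times I_r}|D'H-P|\le Nr^{2\delta'} .
\]
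\end{lemma}

\begin{proof}
If $w\ge0$ in $B_R'(x_0')$, Taylor's formula gives $|Dw(x_0')|\le w(x_0')/R+R^\delta[Dw]_{C^\delta}$. We apply this to $w=H_y(\cdot,y)$ with $R=r^{1/(1+\delta)}\ge r$ and integrate over $I_r$. Since $\int_{I_r}H_y(x_0',y)\,dy\le Nr$, the first term is at most $N(r/R+R^\delta)\le Nr^{2\delta'}$ by \eqref{Hcond}. The second term is bounded by the first one plus $Kr^\delta$.
\end{proof}

In the next lemma and in Lemma \ref{lemdecay} the slope $P$ is constant, $t=x^d-P\cdot x'$, and $Q_r=\{|x'|<r,\ |t|<r\}$. The coefficients are only assumed to be measurable, bounded, and elliptic.

\begin{lemma}\label{lembasic}
\textup{(i)} A pair on $Q_1$ with residual $e$ satisfies
\[
\|\xi\|_{L^2(Q_{1/2})}\le N\big(\|u\|_{L^2(Q_1)}+\|U\|_{H^{-1}(Q_1)}+\|e\|_{L^2(Q_1)}\big).
\]

\textup{(ii)} Every $e\in L^2(Q_1)$ is the residual of a pair with $\|u\|_{H^1}+\|\Sigma\|_{L^2}\le N\|e\|_{L^2}$.

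\textup{(iii)} If $A=A(t)$ and the residual is zero, then
\[
\|\xi\|_{L^\infty(Q_{1/2})}\le N\|\xi\|_{L^2(Q_1)},\qquad\|D\xi\|_{L^\infty(Q_{1/2})}\le N\inf_c\|\xi-c\|_{L^2(Q_1)} .
\]
\end{lemma}

\begin{proof}
The Caccioppoli inequality for Stokes systems \cite{gm} bounds $Du$ and the oscillation of $p$ on a smaller cylinder. Since $U=pn+O(|Du|+|e|)$, the mean of $p$ is then controlled by $\|U\|_{H^{-1}}$. This proves (i). For (ii), extend the data $(f,g)$ associated with $e$ by zero and solve the Stokes system in $\bR^d$.

Part (iii) is the estimate for flat laminates; see \cite{ckv,cd}. We recall its proof. Applying (i) repeatedly to difference quotients in $x'$ bounds all $D'^l\xi$ in $L^2$. By \eqref{evol}, $\partial_t\xi=\cL(\hat A(t)\xi)$, so all $\partial_tD'^l\xi$ are bounded in $L^2$ as well. By the Sobolev embedding, the $D'^l\xi$ are bounded, and then so is $\partial_t\xi$. Finally, every constant $c$ is the value of $\xi$ for a pair with zero residual and $\eta=\hat A(t)c$. Thus $c$ may be subtracted.
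\end{proof}

\section{Decay estimates}\label{secdecay}

The next lemma compares two media whose difference may be of order one everywhere. Only its primitive in $t$ has to be small.

\begin{lemma}\label{lemdecay}
Let $A(x',t)$ and $A_0(t)$ be bounded and elliptic. Suppose that
\[
\hat A=\hat A_0+\partial_t\chi,\qquad|\chi|+|D'\chi|\le\omega\le1\quad\text{in }Q_1,
\]
where $\chi$ is Lipschitz and $\omega>0$. Consider a pair on $Q_1$ with residual $e$ relative to $A$, and put $\phi(r)=\inf_c\|\xi-c\|_{(Q_r)}$. Then, for $0<\theta\le1/8$,
\[
\phi(\theta)\le N\theta\,\phi(1)+N\theta^{-d/2}\big(\sqrt\omega\,\|\xi\|_{(Q_1)}+\|e\|_{(Q_1)}\big).
\]
\end{lemma}

\begin{proof}
Set $E=\|\xi\|_{(Q_1)}+\|e\|_{(Q_1)}$ and $E'=\sqrt\omega\,\|\xi\|_{(Q_1)}+\|e\|_{(Q_1)}$. Then $\|\eta\|_{L^2}\le NE$ and $\sqrt\omega\,E\le E'$. We denote by $v^\varepsilon$ the mollification of $v$ in $x'$ at the scale $\varepsilon=\sqrt\omega/8$. By \eqref{evol},
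\[
\partial_t(\chi\xi)^\varepsilon=(\partial_t\chi\,\xi)^\varepsilon+(\chi\cL\eta)^\varepsilon\quad\text{in }Q_{3/4}.
\]
Moving the derivatives onto $\chi$ and the mollifier, we obtain
\[
\|(\chi\cL\eta)^\varepsilon\|_{L^2(Q_{3/4})}+\|\cL(\chi\xi)^\varepsilon\|_{L^2(Q_{3/4})}\le N\omega\varepsilon^{-1}E\le NE' .
\]
Subtract from the mollified pair the pair generated by $(\chi\xi)^\varepsilon$. The result has the unknowns
\[
\xi^\varepsilon-\cL(\chi\xi)^\varepsilon\qquad\text{and}\qquad\hat A_0\xi^\varepsilon+e^\varepsilon-(\chi\cL\eta)^\varepsilon .
\]
Its residual relative to $A_0$ is therefore at most $NE'$ in $L^2$. We remove this residual by Lemma \ref{lembasic}(ii). This gives a pair $(u_0,\Sigma_0)$ on $Q_{3/4}$, with zero residual relative to $A_0$, such that
\begin{equation}\label{weakclose}
\|\xi_0\|_{L^2}\le NE,\qquad\|u_0-u\|_{L^2}+\|U_0-U\|_{H^{-1}}\le NE' .
\end{equation}
Here we used $\|u^\varepsilon-u\|_{L^2}+\|U^\varepsilon-U\|_{H^{-1}}\le N\varepsilon E$. By Lemma \ref{lembasic}(iii), $|\xi_0|+|D\xi_0|\le NE$ in $Q_{1/2}$.

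We now return to $A$. Add to $(u_0,\Sigma_0)$ the pair generated by $\chi\xi_0$. In $Q_{1/2}$, the result has first component $u_0+O(\omega E)$, and its unknowns are
\[
\xi_0+\cL(\chi\xi_0)=\xi_0+O(\omega E)\qquad\text{and}\qquad\hat A\xi_0+\chi\partial_t\xi_0=\hat A\xi_0+O(\omega E).
\]
Its residual relative to $A$ is thus $O(\omega E)$. Apply Lemma \ref{lembasic}(i) to its difference with the original pair. By \eqref{weakclose},
\[
\|\xi-\xi_0\|_{L^2(Q_{1/4})}\le NE' .
\]
The conclusion follows from Lemma \ref{lembasic}(iii), applied to $\xi_0$ in $Q_{1/4}$.
\end{proof}

\begin{proposition}\label{propholder}
Let $\rho\le1/2$ and $\Omega_\rho(x_0)\subset B_1$. Consider a pair on $\Omega_\rho(x_0)$, with good unknowns $\xi$ and residual $e$ relative to the slope $D'H$. Then, with $c_0=1/(2L)$,
\[
|\xi|_{c_0\rho}\le N\big(\|\xi\|_{(\Omega_\rho(x_0))}+|e|_\rho\big).
\]
\end{proposition}

\begin{proof}
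Condition \eqref{Hcond} is preserved when $B_\rho(x_0)$ is rescaled to $B_1$. We may therefore assume that $x_0=0$ and $\rho=1$. Put $E=|e|_1$. Fix $x_1\in B_{1/2}$, let $P$ be the slope at $x_1$ of the leaf through $x_1$, and use the variables $(x',t)$ centered at $x_1$. In these variables the leaves are graphs $t=\tilde H(x',y)$, with $\tilde H_y=H_y$ and $D'\tilde H=D'H-P$. For small $r$ we have $Q_r\subset\Omega_r(x_1)\subset B_1$.

Let $b(y)$ be a bounded function of the label, and set
\[
Y_b(x',t)=\int_0^tb\big(y(x',t')\big)\,dt'=\int_{y(x',0)}^{y(x',t)}b(y)\tilde H_y(x',y)\,dy .
\]
Differentiating the identity $\tilde H(x',y(x',t))=t$, we find
\[
D'Y_b=\int_{y(x',0)}^{y(x',t)}b\,D'\tilde H_y\,dy-\Big[b\,D'\tilde H\Big]_{y(x',0)}^{y(x',t)}
\]
when $b$ is continuous. Lemma \ref{lemgeom} gives
\begin{equation}\label{primitive}
|D'Y_b|\le Nr^{2\delta'}\sup|b|\quad\text{in }Q_r .
\end{equation}
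By approximation, this holds for every bounded measurable $b$.

We freeze $A$ and $e$ along the leaves. Let $B(y)$ and $e_1(y)$ be their values on the leaf $y$ at $x'=0$, and let $\hat B=\hat A(B,P)$. Denote by $\xi^P$ the good unknowns for the constant slope $P$. By Lemma \ref{lemgeom}, in $Q_r$ we have
\[
|\xi^P-\xi|+|\eta-\hat B\xi^P-e_1|\le Nr^{\delta'}(|\xi|+E).
\]
Subtract the pair generated by $Y_{e_1}$. This removes $e_1$ from $\eta$, and by \eqref{primitive} it changes $\xi^P$ by at most $Nr^{2\delta'}E$. Next, let
\[
A_0(t)=B(y(0,t)),\qquad\chi(x',t)=Y_{\hat B}(x',t)-Y_{\hat B}(0,t).
\]
Then $\hat B=\hat A_0+\partial_t\chi$, and $r^{-1}|\chi|+|D'\chi|\le Nr^{2\delta'}$ in $Q_r$. We can thus apply Lemma \ref{lemdecay}, after scaling, with $\omega=Nr^{2\delta'}$. Choose $\theta$ so that $N\theta\le\theta^{1/2}$. For $\phi(r)=\inf_c\|\xi-c\|_{(Q_r)}$ and all sufficiently small $r$, we obtain
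\begin{equation}\label{iterate}
\phi(\theta r)\le\theta^{1/2}\phi(r)+Nr^{\delta'}\big(\|\xi\|_{(Q_r)}+E\big).
\end{equation}

Let $r_i=\theta^ir_0$ and $S_n=\max_{i\le n}\|\xi\|_{(Q_{r_i})}$. Summing \eqref{iterate} and comparing consecutive averages, we get
\[
S_n\le NS_0+N\sum_{i\le n}\phi(r_i)\le NS_0+Nr_0^{\delta'}(S_n+E).
\]
For a small $r_0$ depending only on the data, this gives $S_n\le N(S_0+E)$. Since $\delta'<1/2$, \eqref{iterate} now yields $\phi(r)\le Nr^{\delta'}(S_0+E)$. By Campanato's theorem,
\[
|\xi|_{\delta';B_{1/2}}\le N\big(\|\xi\|_{L^2(B_1)}+E\big).
\]
The leaves are uniformly Lipschitz and $\Omega_{c_0}(0)\subset B_{1/2}$, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsum} with $m=0$]
The pair \eqref{constit} has residual $\hat f$, and $|\hat f|_\rho\le NF$. Moreover, $|Du|+|p|\le N(|\xi|+F)$. It suffices to apply Proposition \ref{propholder} and a covering argument.
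\end{proof}

\section{The case when \texorpdfstring{$m\ge1$}{m>=1}}\label{sechigher}

Let $\cC=\|Du\|_{L^2(B_1)}+\|p\|_{L^2(B_1)}+F$. Because the interfaces are disjoint, $Du$ and $p$ are locally piecewise $C^{m+\delta'}$. This is the classical theory for a single interface; for \eqref{stokes} it is contained in \cite[Theorem 1.1]{dlx}. We use it only to know that the quantities below are finite.

We claim that, for every $l\le m$ and $R<1$, the function $D'^l\xi$ and its $C^{\delta'}$ seminorm along the leaves are bounded in $B_R$ by $N\cC$, where $N$ may depend on $R$. For $l=0$ this follows from Proposition \ref{propholder}. We assume it for all orders less than $l$, and let $v=D'^l\xi$ be the collection of all derivatives of order $l$.

Fix $\Omega_\rho(x_0)\subset B_R$, and let $y_0$ be the label of $x_0$. Let $\partial^\sigma$ be a derivative in $x'$ of order $l$, taken in the variables $(x',y)$. Applied to $u$, $U$, and $H_y\Sigma^k$, it produces a new pair. By \eqref{hat},
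\[
\partial^\sigma(H_y\eta)=H_y\big(\hat A\,\partial^\sigma\xi+e_\sigma\big)+Z_\sigma,
\]
where
\[
e_\sigma=\partial^\sigma(\hat A\xi+\hat f)-\hat A\,\partial^\sigma\xi,\qquad Z_\sigma=\sum_{0<\tau\le\sigma}\binom\sigma\tau\partial^\tau H_y\;\partial^{\sigma-\tau}(\hat A\xi+\hat f).
\]
The induction hypothesis gives $|e_\sigma|_\rho\le N\cC$. The term $Z_\sigma$ cannot be treated as a residual, since it need not be bounded by $H_y$. We remove it by subtracting the pair generated by
\[
Y(x',y)=\int_{y_0}^yZ_\sigma(x',y')\,dy' .
\]
In $\cL Y$, derivatives of $\xi$ of order $l$ occur only multiplied by first derivatives $D'H_y$. All other terms contain derivatives of $\xi$ of order less than $l$, of $\hat A$ and $\hat f$ of order at most $l$, and of $H_y$ of order between $1$ and $l+1$. By Lemma \ref{lemgeom} and \eqref{Hcond},
\[
|\cL Y|_\rho\le N\rho^{2\delta'}|v|_\rho+N\cC .
\]
After the subtraction, the good unknowns are $\partial^\sigma\xi-\cL Y$ and the residual is $e_\sigma+\hat A\cL Y$. Proposition \ref{propholder} gives
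\[
|v|_{c_0\rho}\le N\sup_{\Omega_\rho(x_0)}|v|+N\rho^{2\delta'}|v|_\rho+N\cC .
\]
Interpolation on each leaf shows that, for any $\varepsilon>0$,
\begin{equation}\label{interp}
\sup_{\Omega_\rho(x_0)}|v|\le\varepsilon\rho^{\delta'}[v]_\rho+N_\varepsilon\rho^{-1}\cC .
\end{equation}
Hence, for any $\varepsilon>0$ and all $\rho\le\rho_0(\varepsilon)$,
\begin{equation}\label{absorb}
\rho^{1+\delta'}[v]_{c_0\rho}\le\varepsilon\rho^{1+\delta'}[v]_\rho+N_\varepsilon\cC .
\end{equation}

Let $S$ be the supremum of $\rho^{1+\delta'}[v]_\rho$ over all $x_0$ and $\rho\le\rho_0$ with $B_{2L\rho}(x_0)\subset B_R$. Two points on the same leaf of $\Omega_\rho(x_0)$ can be joined along that leaf by a bounded number of sets $\Omega_{c_0\rho/2}(x_1)$ with $x_1\in\Omega_\rho(x_0)$. For these centers, $B_{L\rho}(x_1)\subset B_R$. Thus \eqref{absorb} gives $S\le N\varepsilon S+N_\varepsilon\cC$, and so $S\le N\cC$ if $\varepsilon$ is small. Together with \eqref{interp}, and since $R<1$ is arbitrary, this proves the claim.

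\begin{proof}[Proof of Theorem \ref{thmsum} with $m\ge1$]
Let $x_0\in B_{1/2}$ lie in a layer and have label $y_0$. Use the variables $x'$ and $t=x^d-H(x',y_0)$, and the slope $D'H(x',y_0)$. Near $x_0$, the corresponding good unknowns $\tilde\xi$ satisfy
\[
\partial_t\tilde\xi=\cL(\hat A\tilde\xi+\hat f),
\]
where now $\hat A$ and $\hat f$ are bounded in $C^m$ in all variables by $N$ and $NF$. On $\{t=0\}$ we have $\tilde\xi=\xi$. The equation expresses every derivative of $\tilde\xi$ of order at most $m$ at $x_0$ through derivatives in $x'$ of order at most $m$. The latter are bounded by the claim. Finally, $Du$ and $p$ are affine functions of $\tilde\xi$ with $C^m$ coefficients. This proves \eqref{estsum}.
\end{proof}

\section{Proof of Theorem \ref{thmscale} and Corollary \ref{cor}}\label{secscale}

\begin{proof}[Proof of Theorem \ref{thmscale}]
Decreasing $\delta$, we may assume that $m+1+\delta<s$. We discard the interfaces that do not meet $B_r(x_0)$. The remaining widths add up to the difference of the two outermost interfaces, so
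\begin{equation}\label{totalwidth}
\sum_jw_j(x')\le N(r+|x'-x_0'|).
\end{equation}
Rescale $B_r(x_0)$ to $B_1$. The new widths are $\tilde w_j=r^{-1}w_j(x_0'+r\,\cdot)$. By Theorem \ref{thmsum}, it suffices to prove that
\begin{equation}\label{goal}
\sum_j|D\tilde w_j|_{m+\delta;B_2'}\le N .
\end{equation}

In case (a), $\tilde w_j$ is the sum of a polynomial of degree less than $s$ and a function whose $C^s$ norm is at most $Nr^{s-1}$. All norms on such polynomials are equivalent, and $\tilde w_j\ge0$. Hence
\[
|D\tilde w_j|_{m+\delta;B_2'}\le N\int_{B_2'}\tilde w_j\,dx'+Nr^{s-1}.
\]
By \eqref{totalwidth}, the sum over $j$ is at most $N(1+Mr^{s-1})\le N$.

In case (b), a covering argument allows us to assume that $r$ is smaller than a dimensional constant. Define
\[
v_j(z)=w_j\Big(x_0'+\frac1{2d}(\sin z_1,\dots,\sin z_{d-1})\Big).
\]
These functions are periodic, nonnegative for real $z$, and uniformly bounded and holomorphic for $|\operatorname{Im}z_k|<1$. Their Fourier coefficients therefore decay exponentially, uniformly in $j$. Let $V_n$ be the periodic kernel with Fourier multiplier $\zeta(\cdot/n)$, where $\zeta\in C_0^\infty(\bR^{d-1})$ equals $1$ on the unit ball. For $l\le m+2$ and $z\in[-\pi,\pi]^{d-1}$,
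\[
|D^l(v_j-V_n*v_j)|\le Ne^{-cn},\qquad|D^lV_n(z)|\le Nn^{d-1+l}(1+n|z|)^{-d-1}.
\]
Take $n=2/(cr)$. Since $M\le e^{1/r}$, we have $Me^{-cn}\le e^{-1/r}\le r$. Using $v_j\ge0$ and \eqref{totalwidth}, we obtain
\[
\sum_j\sup_{|z|\le8dr}|D^lv_j|\le N\int_{\bR^{d-1}}\frac{n^{d-1+l}(r+|z|)}{(1+n|z|)^{d+1}}\,dz+Nr\le Nr^{1-l}.
\]
This implies \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Discard the interfaces that miss $B_1$. Then $\sum_jw_j\le N$ on $B_2'$. It suffices to verify \eqref{sumcond} on $B_{3/2}'$, for some $\delta>0$, and to apply Theorem \ref{thmsum} in balls of radius $1/4$.

In case (i), the $h_j$ have uniform interior bounds of every order. The difference of two equations of constant mean curvature has the form $D_k(b^{kl}D_lw_j)=\gamma_j$, where $b$ is smooth and uniformly elliptic and $\gamma_j$ is a constant. Testing with a fixed bump function gives $|\gamma_j|\le N\|w_j\|_{L^1}$. By interior estimates,
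\[
|Dw_j|_{m+\delta;B_{3/2}'}\le N\|w_j\|_{L^1(B_2')},
\]
and the right-hand side is summable because $w_j\ge0$. In case (ii), the same inequality follows from the equivalence of norms. In case (iii), interpolation gives $|Dw_j|_{m+\delta}\le N(\sup w_j)^{1-(m+1+\delta)/s}$, and we choose $\delta$ small.
\end{proof}

\section{Self-similar media with almost maximal concentration}\label{secself}

From now on we consider (C) or (S), and the constants $N$ and $c$ depend only on $d,\lambda,\Lambda$. All coefficients take values in $[\lambda,\Lambda]$, and $a_0=(\lambda+\Lambda)/2$. The strain takes values in a space $\mathbb V$, which is $\bR^d$ for (C) and the space of traceless symmetric matrices for (S). For (S), test fields are divergence free, and cutoffs are made using Korn's inequality and the Bogovski\u\i\ operator. For (C), a rigid motion means a constant. We will use Meyers' estimate \cite{meyers,gm}: for some $q_0>2$, the strain of a solution is bounded in $L^{q_0}$ on compact subsets in terms of its $L^2$ norm.

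\begin{lemma}\label{lemkappa}
We have $0<\kappa<d/2$.
\end{lemma}

\begin{proof}
Meyers' estimate gives $\kappa\le d/q_0$. For positivity it suffices to take $d=2$, since planar solutions extend trivially. For (C) we use the example in \cite{ps}.

For (S), unbounded strains are known to occur \cite{hl}, but we need a power rate. Use polar coordinates $(r,\theta)$, put $t=\log r$, and let $a=a_0(1+\varepsilon\cos8t)$. The stream function $r\,y(t)e^{2i\theta}$ gives a solution if
\[
(\partial_t^2+3)\big(a(y''+3y)\big)-16(ay')'=0 .
\]
For $\varepsilon=0$, the characteristic polynomial is $\mathsf p(z)=(z^2-1)(z^2-9)$. Its simple root $1$ continues analytically to a Floquet exponent $b$. The term of order $\varepsilon$ couples $e^t$ and $e^{zt}$, $z=1\pm8i$, in both directions, with coefficient $\mathsf q(z)/2$, where $\mathsf q(z)=4(z^2+3)-16z$. Therefore
\[
b=1+\frac{\varepsilon^2}{4\mathsf p'(1)}\sum_\pm\frac{\mathsf q(1\pm8i)^2}{\mathsf p(1\pm8i)}+O(\varepsilon^3)=1-\frac{22}{85}\varepsilon^2+O(\varepsilon^3).
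\]
For small $\varepsilon$, the real part of this stream function gives a weak solution across the origin with $\|\cE u\|_{(B_r)}\asymp r^{b-1}$.
\end{proof}

Let $\mathcal H$ be the closure in $L^2(\bR^d;\mathbb V)$ of the strains of test fields. For $e\in L^2(\bR^d;\mathbb V)$, define $\cG_ae\in\mathcal H$ by
\[
\int a\,\cG_ae\cdot v=\int e\cdot v\quad\text{for all }v\in\mathcal H .
\]
Outside the support of $e$, the field $\cG_ae$ is the strain of a solution. The operator $\cG_a$ is self-adjoint, $\|\cG_a\|\le1/\lambda$, and
\begin{equation}\label{resolvent}
\cG_b-\cG_a=\cG_b(a-b)\cG_a=\cG_a(a-b)\cG_b .
\end{equation}
If $a-a_0$ has compact support and $E\in\mathbb V$, then
\[
Z_aE=E-\cG_a\big((a-a_0)E\big)
\]
is the strain of the solution driven by the uniform strain $E$ at infinity.

A \emph{block with core $\theta$} is a coefficient equal to $a_0$ in $B_\theta$ and outside $B_1$. Its \emph{gain} is the linear map $T:\mathbb V\to\mathbb V$ given by $TE=(Z_aE)(0)$. Interior estimates show that $\|T\|\le N\Theta(\theta)$. The next lemma says that blocks almost attain this bound.

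\begin{lemma}\label{lemblock}
Let $0<\kappa'<\kappa$. There are blocks with arbitrarily small core $\theta$ and $\|T\|\ge\theta^{-\kappa'}$.
\end{lemma}

\begin{proof}
For $r\le R$, let $\sm_a(r,R)$ be the norm of $\mathbf 1_{B_r}\cG_a\mathbf 1_{B_R^c}$ on $L^2$. By \eqref{resolvent}, changing $a$ inside $B_r$ or outside $B_R$ changes this number by at most a factor $N$.

\emph{Step 1. We have $\Theta(r)\le Nr^{-d/2}\sup_a\sm_a(r,1/2)$ for $r\le1/4$.} Let $u$ be a solution in $B_1$. Cut off $u$ minus a rigid motion to get a compactly supported field $v$ with $\cE v=\cE u$ in $B_{7/8}$ and $\|\cE v\|_{L^2}\le N\|\cE u\|_{L^2(B_1)}$. The functional $\varphi\mapsto\int a\,\cE v\cdot\cE\varphi$ vanishes on rigid motions and on fields supported in $\overline{B_{3/4}}$. Modulo such fields, any test field $\varphi$ can be replaced by one whose strain has norm at most $N\|\cE\varphi\|_{L^2(B_{1/2}^c)}$. By the Riesz theorem, $\cE v=\cG_ae$ for some $e$ supported outside $B_{1/2}$ with $\|e\|_{L^2}\le N\|\cE u\|_{L^2(B_1)}$. The claim follows.

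\emph{Step 2. Choice of scales.} Consider
\[
\mu=(R/r)^{d/2-\kappa'}\sm_a(r,R)
\]
for dyadic numbers $r_0\le r\le R\le1$. By Step 1 and $\Theta(r_0)\ge r_0^{-\kappa}$, we can choose $r_0$ and $a$ so that the maximum of $\mu$ is as large as we wish. Take a maximizing couple $(r,R)$. Since $\sm_a\le1/\lambda$, the ratio $R/r$ is large too. By maximality, $\sm_a(2r,R/2)\le N\sm_a(r,R)$. Rescale so that $R=1$, and replace $a$ by $a_0$ in $B_r$ and outside $B_1$. With $\sm=\sm_a(r,1)$, we now have
\[
r^{-d/2}\sm\ge c\mu r^{-\kappa'},\qquad\sm_a(2r,1/2)\le N\sm .
\]
By Meyers' estimate and self-adjointness, removing the shells $B_r\setminus B_{(1-\varepsilon_0)r}$ and $B_{1+\varepsilon_0}\setminus B_1$ reduces the norm by at most $N\varepsilon_0^c\,\sm_a(2r,1/2)$. We fix $\varepsilon_0\in(0,1/2)$, depending only on $d,\lambda,\Lambda$, so that
\begin{equation}\label{shell}
\sm_a\big((1-\varepsilon_0)r,1+\varepsilon_0\big)\ge\sm/2 .
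\end{equation}

\emph{Step 3. The adjoint field.} Let $x_0\in B_{(1-\varepsilon_0)r}$, and let $E'\in\mathbb V$ be a unit vector. By interior estimates and the Riesz theorem, there is $e_0\in L^2(B_r)$ with $\|e_0\|_{L^2}\le Nr^{-d/2}$ such that $E'\cdot v(x_0)=\int e_0\cdot v$ whenever $v$ is the strain of a solution in $B_r$. Then $W=\cG_ae_0$ satisfies
\begin{equation}\label{adjoint}
E'\cdot(\cG_ae)(x_0)=\int W\cdot e\quad\text{if $e$ is supported in }B_1^c,
\end{equation}
and $\|W\|_{L^2(B_1^c)}\le Nr^{-d/2}\sm$. The operator norm in \eqref{shell} is at most the Hilbert--Schmidt norm. We can therefore choose $x_0$ and $E'$ so that
\[
\|W\|_{L^2(B_{1+\varepsilon_0}^c)}\ge c\,r^{-d/2}\sm .
\]
Testing the equation for $W$ with a cutoff of its own potential gives $\|W\|_{L^2(B_2^c)}\le N\|W\|_{L^2(B_2\setminus B_{3/2})}$. Hence a fixed fraction of $\|W\|_{L^2(B_1^c)}$ lies in $B_2\setminus B_{1+\varepsilon_0}$.

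By interior estimates, there is $R_0\ge2$, depending only on $d,\lambda,\Lambda$, such that $|Z_aE-E|\le|E|/2$ outside $B_{R_0}$ for all $E$. Let $\mathcal A=B_{2R_0}\setminus B_{R_0}$. Outside $B_1$, the field $W$ is the strain of a solution with constant coefficients. Such fields are analytic, and those bounded in $L^2$ form a locally compact family. It follows by contradiction that $\|W\|_{L^1(\mathcal A)}\ge c\,r^{-d/2}\sm$. Consequently, for some unit vector $E\in\mathbb V$,
\[
\int_{\mathcal A}|W\cdot Z_aE|\ge c\,r^{-d/2}\sm .
\]

\emph{Step 4. Coupling with the uniform strain.} For small $t>0$, let
\[
b=a+t\operatorname{sgn}(W\cdot Z_aE)\mathbf 1_{\mathcal A}.
\]
Then $Z_bE-Z_aE=-\cG_a((b-a)Z_bE)$, and so $\|Z_bE-Z_aE\|_{L^2}\le Nt$. By \eqref{adjoint},
\[
E'\cdot(Z_bE-Z_aE)(x_0)=-t\int_{\mathcal A}|W\cdot Z_aE|+O\big(t^2r^{-d/2}\sm\big).
\]
Fix a small $t$ depending only on $d,\lambda,\Lambda$. One of $|Z_aE(x_0)|$ and $|Z_bE(x_0)|$ is then at least $c\mu r^{-\kappa'}$. Both coefficients equal $a_0$ in $B_{\varepsilon_0r}(x_0)$ and outside $B_{3R_0}(x_0)$. After translating and rescaling, we obtain a block with core $\theta=\varepsilon_0r/(3R_0)$. Since $\mu$ is as large as we wish, its gain has norm at least $\theta^{-\kappa'}$.
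\end{proof}

We now repeat one block at infinitely many scales. The resulting concentration survives perturbations that are small in $L^1$ at each scale.

\begin{proposition}\label{propself}
Let $0<\kappa'<\kappa$. There exist $\vartheta\in(0,1/2)$, $O\in O(d)$, $\varepsilon_1>0$, $E\in\mathbb V\setminus\{0\}$, and a coefficient $a^*$ with $a^*(\vartheta Ox)=a^*(x)$ that have the following property. Suppose that $n_*\ge1$ and
\begin{equation}\label{close}
\fint_{B_{\vartheta^n}}|a-a^*|\le\varepsilon_1\quad\text{for }0\le n<n_* .
\end{equation}
Let $u$ be the solution for $a$ in $B_1$ with boundary value $Ex$, and set $\cN_n=\|\cE u\|_{(B_{\vartheta^n})}$. Then
\begin{equation}\label{growth}
\cN_n\le N\vartheta^{\kappa'(n_*-n)}\cN_{n_*}\quad\text{for }0\le n\le n_* .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$ with $\kappa-2\varepsilon\ge(1+10\varepsilon)\kappa'$. By Lemma \ref{lemblock}, there is a block $a^0$ with arbitrarily small core $\theta$ such that
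\[
G:=\|T\|\ge\theta^{-\kappa+\varepsilon},\qquad\Theta:=\Theta(\theta)\le\theta^{-\kappa-\varepsilon}.
\]
Put $q=\theta^{5\varepsilon}$, $\vartheta=q^2\theta$, and $a^1(x)=a^0(x/q)$. Note that $q(\Theta/G)^2\le\theta^\varepsilon$ and $G\le N\Theta$.

The representation of $O(d)$ on $\mathbb V$ is absolutely irreducible. By Burnside's theorem, its matrices span all linear maps of $\mathbb V$. Hence there is $O\in O(d)$ such that $\hat T=O^{-1}T$ has trace at least $cG$ in modulus, where $O$ acts through this representation. In particular, $\hat T$ has spectral radius at least $cG$. Define $a^*=a^1$ for $\vartheta\le|x|<1$, and extend it by $a^*(\vartheta Ox)=a^*(x)$. Then $a^*=a^1$ in $B_1\setminus B_{q\vartheta}$.

\emph{Step 1. One change of scale.} Let $v$ be a solution for $a^1$ in $B_{1/2}$. Since $a^1=a_0$ outside $B_q$, comparison with the constant coefficient solution with the same boundary values gives $\|\cE v\|_{(B_q)}\le N\|\cE v\|_{(B_{1/2})}$. We pass to $B_{q\theta}$ by the definition of $\Theta$. There $a^1$ is constant, so interior estimates give
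\begin{equation}\label{core}
|\cE v(0)|+q^{-1}\sup_{B_\vartheta}|\cE v-\cE v(0)|\le N\Theta\|\cE v\|_{(B_{1/2})}.
\end{equation}

Now let $u$ be any solution in $B_1$ for a coefficient $a$ with $\fint_{B_1}|a-a^*|\le\varepsilon_1$. Denote by $E_0$ the average of $\cE u$ over $B_1$, and let $\cN_0=\|\cE u\|_{(B_1)}$ and $\cP_0=\|\cE u-E_0\|_{(B_1)}$. Let $u^*$ and $u^1$ be the solutions for $a^*$ and $a^1$ in $B_{1/2}$ with the same boundary values as $u$. Energy estimates, Meyers' estimate, and \eqref{core} give
\begin{gather*}
\|\cE(u-u^*)\|_{L^2(B_{1/2})}\le N\varepsilon_1^c\,\cN_0,\\
\|\cE(u^*-u^1)\|_{L^2(B_{1/2})}\le N\|\cE u^1\|_{L^2(B_{q\vartheta})}\le N(q\vartheta)^{d/2}\Theta\,\cN_0 .
\end{gather*}
We choose $\varepsilon_1$ so small that $\varepsilon_1\le q^d$ and $\varepsilon_1^c\le(q\vartheta)^{d/2}$. Since $d\ge2$ and $\Theta\le\theta^{-d/2}$, we obtain
\[
\|\cE(u-u^1)\|_{(B_\vartheta)}\le Nq\Theta\,\cN_0,\qquad\|\cE(u-u^1)\|_{(B_{1/2})}\le Nq\,\cN_0 .
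\]
Also, $\|Z_{a^1}E_0-E_0\|_{L^2}\le Nq|E_0|$. Apply \eqref{core} to $u^1$, and then to the solution whose strain is $\cE u^1-Z_{a^1}E_0$. We find
\begin{equation}\label{onestep}
\begin{split}
\|\cE u-\cE u^1(0)\|_{(B_\vartheta)}&\le Nq\Theta\,\cN_0,\\
|\cE u^1(0)-TE_0|&\le N\Theta(\cP_0+q\cN_0).
\end{split}
\end{equation}

\emph{Step 2. Iteration.} Choose $\sigma\in[cG,G]$ so that the circle $|z|=\sigma$ has distance at least $cG$ from the spectrum of $\hat T$ and some eigenvalue lies outside it. The resolvent of $\hat T/\sigma$ is then bounded near the unit circle by a constant depending only on $d$. Thus $\hat T/\sigma$ has an exponential dichotomy with such constants. Let $E\ne0$ be a real vector in its expanding subspace. Any sequence with $X_0=E$ satisfies
\begin{equation}\label{dichotomy}
\max_{n\le n_*}|X_n|\le N|X_{n_*}|+N\max_{n<n_*}|X_{n+1}-\sigma^{-1}\hat TX_n| .
\end{equation}
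This follows by solving the contracting component forward and the expanding component backward.

Let $u$ be as in the statement. Pull $u$ back by $x\mapsto\vartheta^nO^nx$, normalized so that the size of the strain is unchanged. Let $E_n$ and $\cP_n$ be the average and the mean oscillation of the resulting strain in $B_1$. Then $\cN_n\le|E_n|+\cP_n$ and $E_0=E$. The energy estimate gives $\cP_0\le N\|a-a_0\|_{L^2(B_1)}|E|\le Nq|E|$. For $n<n_*$, \eqref{close} and \eqref{onestep} give
\[
\cP_{n+1}\le Nq\Theta\,\cN_n,\qquad|E_{n+1}-\hat TE_n|\le N\Theta(\cP_n+q\cN_n).
\]
Put $X=\max_{n\le n_*}\sigma^{-n}\cN_n$. It follows that
\[
\sigma^{-n}\cP_n\le Nq(\Theta/G)X,\qquad\sigma^{-n-1}|E_{n+1}-\hat TE_n|\le Nq(\Theta/G)^2X .
\]
Both right-hand sides are at most $N\theta^\varepsilon X$. By \eqref{dichotomy} with $X_n=\sigma^{-n}E_n$,
\[
X\le N\sigma^{-n_*}\cN_{n_*}+N\theta^\varepsilon X .
\]
For small $\theta$ we absorb the last term, and we also have $\sigma\ge\theta^{-\kappa+2\varepsilon}\ge\vartheta^{-\kappa'}$. This proves \eqref{growth}.
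\end{proof}

\section{Proof of Theorem \ref{thmsharp}}\label{secsharp}

\subsection{The upper bound}
We can subtract a rigid motion from $u$ and a constant from $p$. By Korn's inequality and the standard pressure estimate, the right-hand side of \eqref{estscale} can then be replaced by $N\|\cE u\|_{(B_r(x_0))}$. For $x_0\in B_{1/2}$, this is at most $N\Theta(2r)\|\cE u\|_{(B_1)}$. Taking $r=r_M$, for large $M$, we obtain
\[
\Gamma_m(M)\le Nr_M^{-m}\Theta(2r_M)=r_M^{-m-\kappa+o(1)} .
\]
Here $N$ also depends on $m$, $s$, and $K$.

\subsection{Imitating a medium by layers}
Fix $0<\kappa'<\kappa$ and take the objects of Proposition \ref{propself}. Constants $C$ may depend on them and on $m,s,K$, but not on $M$ or on the parameter $r$ below.

Let $\varepsilon_2>0$ be small. By mollification on the compact quotient of $\bR^d\setminus\{0\}$ by the map $x\mapsto\vartheta Ox$, there is a smooth coefficient $\bar a$, invariant under this map, with $\fint_{B_1}|\bar a-a^*|\le\varepsilon_2$. It satisfies $|D^l\bar a|\le C_l|x|^{-l}$. Choose values $c_1,\dots,c_J\in[\lambda,\Lambda]$ and smooth positive functions $\psi_i$ on $[\lambda,\Lambda]$ such that
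\[
\sum_i\psi_i=1,\qquad\sum_i\psi_i(z)|c_i-z|\le\varepsilon_2 .
\]
Let $\mathsf k\ge0$ be a Schwartz function on $\bR^{d-1}$ with integral one and Fourier transform supported in the unit ball. Write $\mathsf k_h=h^{1-d}\mathsf k(\cdot/h)$. For $0<|t|\le1$, define
\[
\varphi_i(\cdot,t)=\psi_i\big(\bar a(\cdot,t)\big)*\mathsf k_{\varepsilon_3|t|} .
\]
These functions are positive and add up to one. If $\varepsilon_3$ is small enough, then
\begin{equation}\label{fractions}
\sum_i\varphi_i|c_i-\bar a|\le2\varepsilon_2,\qquad|D'^l\varphi_i(x',t)|\le C_l(|x'|+|t|)^{-l}.
\end{equation}
By the Paley--Wiener theorem, $\varphi_i(\cdot,t)$ is entire, and
\[
|D'\varphi_i(z,t)|\le C|t|^{-1}e^{1/(\varepsilon_3|t|)}\quad\text{for }|\operatorname{Im}z|<1 .
\]

With a small $\varepsilon_4>0$, put
\[
\tau(t)=\varepsilon_4t^s\ \text{ in case (a)},\qquad\tau(t)=\varepsilon_4e^{-(1+1/\varepsilon_3)/t}\ \text{ in case (b)}.
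\]
Let $t_0=1$ and $t_{k+1}=t_k-\tau(t_k)$, so that $t_k$ decreases to $0$. Divide each flat strip $\{t_{k+1}<\pm x^d<t_k\}$ into $J$ layers of widths
\[
\tau(t_k)\,\varphi_i(x',\pm t_k),\qquad i=1,\dots,J,
\]
and give the $i$-th layer the coefficient $c_i$. This defines a medium $a_\infty$ with disjoint interfaces. The bounds on $\varphi_i$ show that they satisfy Assumption \ref{interfaces} if $\varepsilon_4$ is small.

For small $r>0$, let $a_r$ be the medium obtained by keeping the strips with $t_k\ge r$ and merging all the others into one central layer with coefficient $a_0$. In case (a) we have $t_{k+1}^{1-s}-t_k^{1-s}\ge1/C$, so $a_r$ has at most $Cr^{1-s}$ interfaces. In case (b) it has at most $C/\tau(r)$ interfaces. In both cases, for large $M$, it has at most $M$ interfaces when
\[
r=C_1r_M
\]
with a suitable constant $C_1$.

Consider a vertical segment that crosses one strip. By \eqref{fractions}, and since $\tau(t)\le\varepsilon_4t$, the average of $|a_\infty-\bar a|$ over this segment is at most $2\varepsilon_2+C\varepsilon_4$. Here $C$ does not depend on $\varepsilon_4$. Choosing first $\varepsilon_2$ and then $\varepsilon_4$ small, we get, for all $n\ge0$,
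\begin{equation}\label{closeness}
\fint_{B_{\vartheta^n}}|a_\infty-a^*|\le\frac{\varepsilon_1}2,\qquad\fint_{B_{\vartheta^n}}|a_r-a^*|\le\frac{\varepsilon_1}2+Cr\vartheta^{-n}.
\end{equation}

\subsection{The lower bounds}
For $a_\infty$, condition \eqref{close} holds for every $n_*$. By \eqref{growth}, $\cN_n\to\infty$, so the strain is unbounded near the origin. In case (a) we have $t_k\le Ck^{-1/(s-1)}$, and hence $\tau(t_k)\le Ck^{-s/(s-1)}$. This proves (iii).

Now take $a=a_r$ with $r=C_1r_M$. By \eqref{closeness}, condition \eqref{close} holds for an integer $n_*$ with $r\le\vartheta^{n_*}\le C_2r$. Let $u$ be the solution in Proposition \ref{propself}, and write $\cN=\cN_{n_*}>0$. Then \eqref{growth} gives
\begin{equation}\label{profile}
\|\cE u\|_{(B_\rho)}\le C(r/\rho)^{\kappa'}\cN\quad\text{for }C_2r\le\rho\le1 .
\end{equation}
There is a point $x_1\in B_{C_2r}$, inside a layer, with $|\cE u(x_1)|\ge\cN/2$. Taking $\rho=\rho_M$ in \eqref{profile} proves (ii). Taking $\rho=1$ gives $\Gamma_0(M)\ge r^{-\kappa'}/C$.

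Finally, let $m\ge1$. The leaf through $x_1$ stays in one layer and within $\{|x^d|\le Cr\}$. Let $x$ be a point of this leaf with $\rho:=|x'|\in[L_1r,2L_1r]$, where $L_1$ is a large constant and $M$ is large in terms of $L_1$. Rescale $B_{\rho/8}(x)$ to the unit ball. By \eqref{fractions}, a layer of the $k$-th strip contributes at most $C\tau(t_k)/\rho$ to the sum in \eqref{sumcond} with $m=0$. The strips that meet the ball have total thickness at most $C\rho$. Thus Theorem \ref{thmsum} applies, and together with \eqref{profile} it gives
\[
|\cE u(x)|\le C\|\cE u\|_{(B_{2\rho})}\le CL_1^{-\kappa'}\cN,
\]
where $C$ is independent of $L_1$.

Restrict $\cE u$ to the leaf, over a ray from the origin of $\bR^{d-1}$ through $x_1'$. This gives a function $v$ on $[0,2L_1r]$. Taylor's formula and the equivalence of norms on polynomials of degree less than $m$ yield
\[
\frac{\cN}2\le\sup|v|\le C\sup_{[L_1r,\,2L_1r]}|v|+C(L_1r)^m\sup|v^{(m)}| .
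\]
Fix $L_1$ so large that the first term on the right is at most $\cN/4$. Then $\sup|v^{(m)}|\ge r^{-m}\cN/C$. The derivatives of the leaf of orders $1$ through $m$ are uniformly bounded. By the chain rule and \eqref{profile},
\[
\sum_{l=0}^m\|D^l\cE u\|_{\infty;B_{1/2}}\ge C^{-1}r^{-m}\cN\ge C^{-1}r^{-m-\kappa'}\|\cE u\|_{(B_1)} .
\]
Therefore $\Gamma_m(M)\ge r_M^{-m-\kappa'}/C$ for every $\kappa'<\kappa$ and all large $M$. Together with the upper bound, this proves (i). \qed

\end{document}
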